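\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FP}{\mathbb{FP}}
\newcommand{\Atrg}{A^{\mathrm{tr}}_g}
\newcommand{\Atr}[1]{A^{\mathrm{tr}}_{#1}}
\newcommand{\Sg}{\widetilde S^g_{\geq 0}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\sspan}{span}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Coordinates on the moduli of tropical abelian varieties]{Coordinates on the moduli space of tropical abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Chan's theorem that the moduli space $\Atrg$ of principally polarized tropical abelian varieties is a Hausdorff stacky fan. We write down piecewise-linear invariants of quadratic forms and show that finitely many of them embed $\Atrg$ as a closed subset of a Euclidean space. The only tools are Dickson's lemma and a count of the roots of a polynomial. We also give a short construction, by graphs, of Chan's finite covers of $\Atr{2}$ and $\Atr{3}$.
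\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the topology of the tropical moduli space $\Atrg$, and about how to read that topology from a single formula.

A classical way to show that a moduli space is separated is to find enough invariants to serve as coordinates on it. For elliptic curves, the $j$-invariant does this. We take the same route in the tropical setting. Tropical abelian varieties were studied by Mikhalkin and Zharkov \cite{mz}, and their moduli by Brannetti, Melo, and Viviani \cite{bmv}. Up to isomorphism, they are positive semidefinite quadratic forms with rational nullspace, taken modulo $GL_g(\Z)$. Chan \cite{chan} observed that the Euclidean quotient topology on this set is not Hausdorff for $g\geq 2$. She defined $\Atrg$ by gluing finitely many polyhedral cones instead, and proved that the result is a stacky fan and is Hausdorff \cite[Theorems 4.11 and 4.13]{chan}. This is the theorem we reprove, for all $g$ and all admissible decompositions.

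Chan's proof follows the gluing. It shows that $GL_g(\Z)$ induces only finitely many identifications between faces, deduces that saturations of closed sets are closed, and then assembles disjoint saturated neighborhoods cone by cone. Chan, Melo, and Viviani \cite[Section 2]{cmv} later proved Hausdorffness for all ideal stacky fans, again by working with face maps.

Our topological argument does not look at faces, and it constructs no neighborhoods. We encode a form $Q$ as a polynomial $p_Q(t)$ and set
\[ f_t(Q)=\min_{X\in GL_g(\Z)} p_{X^TQX}(t). \]
On the given cones, finitely many matrices $X$ suffice to compute this minimum. So each $f_t$ is continuous, and two inequivalent forms have the same value of $f_t$ for only boundedly many $t$. This already proves that $\Atrg$ is Hausdorff. One inequality then shows that $(f_1,\dots,f_N)$ is a closed embedding, which is all the topology needed for the stacky fan axioms.

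The ingredients have precedents. Minimizing a positive linear functional over the class of a form is the principle of Venkov's reduction theory \cite{venkov}. The finiteness argument of Lemma \ref{l:finite} is the one Looijenga uses in \cite[Lemma 3.7]{loo}. Separating orbits by extremal values of linear functionals is the ``max filtering'' of Cahill, Iverson, Mixon, and Packer, who prove separation for finite orthogonal groups \cite[Corollary 13]{cimp}. For three-dimensional lattices, explicit piecewise-linear embeddings were given by Oishi-Tomiyasu \cite{ot}. Our contribution is to combine the first three ideas into a proof of Chan's theorem. The proof also shows that the topology of $\Atrg$ does not depend on the decomposition. That question was raised in \cite{cmv}, and the answer is known; see \cite[Section 3]{bbcmmw}, which uses common refinements, and \cite[Theorem 1.21]{abbcv}.

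In Section 2 we recall the definition of a stacky fan. Section 3 constructs $\Atrg$, proves the embedding in Theorem \ref{t:embed}, and deduces the main result, Theorem \ref{t:main}. Section 4, which is independent of the embedding, obtains the covers of \cite[Section 7]{chan} without the theory of unimodular matrices. We do not revisit the results of \cite{chan} on the moduli of curves or its computer enumerations of cells. Numbered references to \cite{chan} follow the version of December 2010.

\section{Stacky fans}

We collect here the definitions from \cite[Section 3]{chan} that appear in the main theorem. A {\bf rational open polyhedral cone} is the set of strictly positive combinations of finitely many lattice vectors; this includes $\{0\}$. Every closed cone counts as a face of itself.

\begin{definition}\label{d:sf}
For $i=1,\dots,k$, let $\sigma_i\subseteq\R^{m_i}$ be a full-dimensional rational open polyhedral cone, and let $G_i\subseteq GL_{m_i}(\Z)$ be a group preserving it. Let $A$ be a topological space with continuous $G_i$-invariant maps $q_i\colon\overline{\sigma_i}\to A$, and put $C_i=q_i(\sigma_i)$ and $\overline{C_i}=q_i(\overline{\sigma_i})$. We call $A$ a {\bf stacky fan} with cells $\sigma_i/G_i$ if the following hold.
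\begin{enumerate}
\item Each $q_i$ induces a homeomorphism $\sigma_i/G_i\to C_i$.
\item The sets $C_i$ partition $A$.
\item For each face $F$ of $\overline{\sigma_i}$, there are an index $l$ and a linear isomorphism $L\colon\sspan F\to\R^{m_l}$ with
\[ L(F)=\overline{\sigma_l},\qquad L(\Z^{m_i}\cap\sspan F)=\Z^{m_l},\qquad q_l\circ L|_F=q_i|_F. \]
We then call $\overline{C_l}$ a {\bf stacky face} of $\overline{C_i}$.
\item The set $\overline{C_i}\cap\overline{C_j}$ is the union of those $C_l$ for which $\overline{C_l}$ is a stacky face of both $\overline{C_i}$ and $\overline{C_j}$.
\end{enumerate}
A {\bf morphism} of stacky fans is a continuous map that takes each cell into a cell, and is induced there by an integral-linear map between the corresponding open cones.
\end{definition}

\section{The moduli space of tropical abelian varieties}

We recall the construction of $\Atrg$ in \S 3.1. We put coordinates on it in \S 3.2, and we prove the main theorem in \S 3.3.

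\subsection{Definition of $\Atrg$}
Fix $g\geq1$, and write $\Gamma=GL_g(\Z)$ and $n=\binom{g+1}{2}$. We work in the space of real symmetric $g\times g$ matrices, with the lattice of integer matrices, and we write $Q(u)=u^TQu$. The group $\Gamma$ acts linearly by $Q\cdot X=X^TQX$. This action preserves the lattice, and also the set $\Sg$ of positive semidefinite matrices whose nullspace is defined over $\Q$. Two matrices in the same orbit are {\bf equivalent}.

\begin{definition}
An {\bf admissible decomposition} is a partition $\Sigma$ of $\Sg$ into rational open polyhedral cones such that
\begin{itemize}
\item for $\sigma\in\Sigma$, the relative interior of each face of $\overline\sigma$ is in $\Sigma$, and
\item $\Gamma$ permutes $\Sigma$ with finitely many orbits.
\end{itemize}
\end{definition}

The example used in \cite{chan} is the {\bf second Voronoi decomposition}, which groups forms by their Delone subdivisions. Its admissibility is the classical theorem of Voronoi \cite{voronoi}; see also \cite[Chapter 2]{v}. Here, as in \cite{chan}, that theorem is needed in order to define the space.

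\begin{definition}\label{d:ag}
Let $\sigma_1,\dots,\sigma_k$ represent the orbits of an admissible decomposition $\Sigma$. The {\bf moduli space} $\Atrg$ is the topological quotient of
\[ Y=\overline{\sigma_1}\amalg\cdots\amalg\overline{\sigma_k} \]
by equivalence of matrices. We write $q\colon Y\to\Atrg$ for the quotient map and $q_i$ for its restriction to $\overline{\sigma_i}$.
\end{definition}

As a set, $\Atrg$ is $\Sg/\Gamma$. In \cite[Definition 4.9]{chan}, each $\overline{\sigma_i}$ is first divided by its setwise stabilizer $\Stab(\sigma_i)\subseteq\Gamma$. This gives the same space, since a composite of quotient maps is a quotient map.

\subsection{Coordinates on $\Atrg$}
Let $u_1,\dots,u_n$ be the vectors $e_i$ and $e_i+e_j$ (for $i<j$) in $\Z^g$, listed in any fixed order.

\begin{definition}
For $Q\in\Sg$ and $t\geq1$, set
\[ p_Q(t)=\sum_{r=1}^n Q(u_r)\,t^{r-1},\qquad f_t(Q)=\inf_{X\in\Gamma}p_{Q\cdot X}(t). \]
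\end{definition}

The polynomial $p_Q$ is linear in $Q$. It determines $Q$, because $Q_{ii}=Q(e_i)$ and $2Q_{ij}=Q(e_i+e_j)-Q(e_i)-Q(e_j)$. Its coefficients are nonnegative, and they are integers if $Q$ is an integer matrix. The function $f_t$ is $\Gamma$-invariant by definition, so it is a function on $\Atrg$.

Choose nonzero integer generators for each of the cones $\overline{\sigma_i}$, and collect all of them in one list $R_1,\dots,R_m\in\Sg$. Every point of $Y$ is then a matrix of the form
\begin{equation}\label{e:Q}
Q=a_1R_1+\dots+a_mR_m,\qquad a_j\geq0.
\end{equation}

We use {\bf Dickson's lemma} \cite{dickson}: any subset of $\Z_{\geq0}^d$ has finitely many minimal elements in the coordinatewise order, and each of its elements lies above a minimal one. (There cannot be infinitely many minimal elements, since every infinite sequence in $\Z_{\geq0}^d$ has a subsequence that is nondecreasing in each coordinate.)

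\begin{lemma}\label{l:finite}
There is a finite set $H\subseteq\Gamma$ such that
\[ f_t(Q)=\min_{X\in H}p_{Q\cdot X}(t)\qquad\text{for all $Q\in Y$ and all $t\geq1$.} \]
\end{lemma}

\begin{proof}
For $X\in\Gamma$, let $w(X)\in\Z_{\geq0}^{mn}$ list the coefficients of the polynomials $p_{R_1\cdot X},\dots,p_{R_m\cdot X}$. By Dickson's lemma, there is a finite set $H\subseteq\Gamma$ such that every $X\in\Gamma$ satisfies $w(X)\geq w(X')$ for some $X'\in H$. For $Q$ as in \eqref{e:Q}, this gives
\[ p_{Q\cdot X}(t)=\sum_j a_j\,p_{R_j\cdot X}(t)\ \geq\ \sum_j a_j\,p_{R_j\cdot X'}(t)=p_{Q\cdot X'}(t).\qedhere \]
\end{proof}

\begin{theorem}\label{t:embed}
For every integer $N>(n-1)|H|^2$, the map
\[ \Phi=(f_1,\dots,f_N)\colon\Atrg\longrightarrow\R^N \]
is a homeomorphism onto a closed subset. Moreover, $q$ is a closed map.
\end{theorem}

\begin{proof}
On each $\overline{\sigma_i}$, the function $f_t$ is a minimum of finitely many linear functions. So $\Phi\circ q$ is continuous, and hence so is $\Phi$.

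Next, let $Q,Q'\in Y$ be inequivalent. Then the $|H|^2$ polynomials
\[ p_{Q\cdot X}-p_{Q'\cdot X'},\qquad X,X'\in H, \]
are nonzero and have degree at most $n-1$. By Lemma \ref{l:finite}, any $t$ with $f_t(Q)=f_t(Q')$ is a root of one of them. There are fewer than $N$ such roots, so $\Phi$ is injective.

Finally, each $p_{R_j\cdot X}(1)$ is a positive integer, so $f_1(Q)\geq a_1+\dots+a_m$ for $Q$ as in \eqref{e:Q}. Thus $\Phi\circ q$ is proper, and a proper continuous map to $\R^N$ is closed. For closed sets $W\subseteq\Atrg$ and $Z\subseteq Y$, it follows that
\[ \Phi(W)=(\Phi\circ q)(q^{-1}(W))\qquad\text{and}\qquad q(Z)=\Phi^{-1}\big((\Phi\circ q)(Z)\big) \]
are closed.
\end{proof}

\begin{example}
Let $g=2$, with $(u_1,u_2,u_3)=(e_1,e_2,e_1+e_2)$, and let
\[ Q(y)=ay_1^2+by_2^2+c(y_1-y_2)^2,\qquad a\geq b\geq c\geq0. \]
The values $Q(u_r)$ are $a+c$, $b+c$, and $a+b$, and each is the minimum of $Q$ on the coset $u_r+2\Z^2$. Every $X\in\Gamma$ permutes these three cosets, and each permutation is realized by a matrix permuting the $u_r$ up to sign. The minimum defining $f_t$ pairs the largest value with the smallest power of $t$, so
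\[ f_t(Q)=(a+b)+(a+c)\,t+(b+c)\,t^2. \]
In particular, $f_1,f_2,f_3$ recover $a,b,c$.
\end{example}

\begin{remark}
The proof of Theorem \ref{t:embed} uses only that $Y$ consists of finitely many rational polyhedral cones of positive semidefinite matrices. It does not matter how these cones or their translates intersect. Some such restriction is necessary, since $f_1$ is not continuous in the Euclidean topology on $\Sg$ for $g\geq2$. Indeed, following \cite[Example 4.16]{chan}, the forms $(y_1+y_2/s)^2$ for $s=1,2,\dots$ converge to $y_1^2$. They are equivalent to $y_1^2/s^2$, so their values under $f_1$ tend to $0$, whereas $f_1(y_1^2)\geq1$.
\end{remark}

\subsection{The main theorem}
We identify $\sspan\sigma_i$ with $\R^{m_i}$ using a basis of its lattice, and we let $G_i$ be the image of $\Stab(\sigma_i)$ in $GL_{m_i}(\Z)$.

\begin{theorem}\label{t:main}
For every $g\geq1$ and every admissible decomposition $\Sigma$, the space $\Atrg$ is Hausdorff, and it is a stacky fan with cells $\sigma_i/\Stab(\sigma_i)$. Its topology does not depend on $\Sigma$. Up to isomorphism, its stacky fan structure does not depend on the representatives $\sigma_i$.
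\end{theorem}

\begin{proof}
By Theorem \ref{t:embed}, $\Atrg$ is homeomorphic to a subset of $\R^N$, so it is Hausdorff. We verify the conditions of Definition \ref{d:sf}.

Since $\Gamma$ permutes the partition $\Sigma$, every orbit of matrices meets exactly one $\sigma_i$, and it meets it in a single $\Stab(\sigma_i)$-orbit. This proves (ii), and shows that $\sigma_i/G_i\to C_i$ is a continuous bijection. The boundary points of $\overline{\sigma_i}$ lie in cones of $\Sigma$ of smaller dimension, so $\sigma_i=q_i^{-1}(C_i)$. The map $q_i$ is closed by Theorem \ref{t:embed}, and therefore so is its restriction $q_i^{-1}(C_i)\to C_i$. This proves (i).

If $F$ is a face of $\overline{\sigma_i}$, then $F\cdot X=\overline{\sigma_l}$ for some $l$ and some $X\in\Gamma$, and the map $L(Q)=Q\cdot X$ satisfies (iii). A closed cone is the union of the relative interiors of its faces, so $\overline{C_i}$ is the union of the $C_l$ over its stacky faces $\overline{C_l}$. Together with (ii), this gives (iv).

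Now make two choices of decomposition and representatives, and take $N$ large enough for both. The map $\Phi$ on the set $\Sg/\Gamma$ does not involve these choices, and it is an embedding for both topologies. So the topologies agree. If the two choices share the same $\Sigma$, the identity map is induced on each cell by an element of $\Gamma$, and hence is an isomorphism of stacky fans.
\end{proof}

\section{Tropical covers in genus $2$ and $3$}

In this section $\Sigma$ is the second Voronoi decomposition and $g\in\{2,3\}$, so $n\in\{3,6\}$. Chan covers $\Atrg$ by the fan of projective $n$-space, using a theorem on automorphisms of regular matroids to check that the pieces agree \cite[Theorem 7.1 and Proposition 7.2]{chan}. We replace that check by an equality of graphs. The idea of placing the parameters of a ternary form on the Fano plane is due to Conway and Sloane \cite{cs}.

Like \cite{chan}, we use the classical description of $\Sigma$ in these dimensions \cite[Sections 4.1--4.3]{v}. Let $P$ be the simplicial cone of forms
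\begin{equation}\label{e:P}
\sum_{i}a_i\,y_i^2+\sum_{i<j}a_{ij}\,(y_i-y_j)^2,\qquad a_i,\,a_{ij}\geq0.
\end{equation}
Then the interior of $P$ belongs to $\Sigma$, and every cone of $\Sigma$ is equivalent to the relative interior of a face of $P$. The $n$ coefficients in \eqref{e:P} are coordinates for the lattice of integer matrices.

Let $E$ be a set of size $n+1$. The fan $\FP^n$ lies in $\R^E/\R(1,\dots,1)$, and its cones are spanned by the proper subsets of the unit vectors. It is a stacky fan with trivial groups. We represent each of its points by the unique $x\in\R^E$ whose smallest coordinate is $0$. The maximal closed cones are then the orthants $B_p=\{x\geq0: x_p=0\}$, for $p\in E$.

For a connected graph $G$ of first Betti number $g$ with edge lengths $x_e\geq0$, let $J(G,x)\in\Atrg$ be the class of the form $\sum_e x_ez_e^2$ on the lattice $H_1(G,\Z)$ of integer flows $z$. This is the {\bf tropical Jacobian} \cite{mz,bmv}. Contracting a nonloop edge of length $0$ does not change it, because forgetting the coordinate of that edge is an isomorphism of flow lattices.

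\begin{theorem}
For $g\in\{2,3\}$, there is a surjective morphism of stacky fans $\alpha\colon\FP^n\to\Atrg$ with finite fibers, which maps each maximal cell of $\FP^n$ onto the maximal cell of $\Atrg$.
\end{theorem}

\begin{proof}
For each $p\in E$, we define a graph $G_p$ with edge set $E\setminus\{p\}$. If $g=2$, it has two vertices joined by three edges. If $g=3$, regard $E$ as the Fano plane. The vertices of $G_p$ are the four lines missing $p$, and each point $e\neq p$ joins the two of these lines that contain it. Any two lines meet in one point, so $G_p\cong K_4$.

For $p\neq p'$, we claim that $G_p/p'=G_{p'}/p$ as graphs with labeled edges. If $g=2$, both consist of two loops labeled by $E\setminus\{p,p'\}$. If $g=3$, the vertices of $G_p/p'$ are the two lines missing both $p$ and $p'$, together with a merged vertex $*$. An edge $e$ is incident to whichever of these two lines contain it, and its remaining end, if any, is at $*$. This description is symmetric in $p$ and $p'$, which proves the claim. It follows that
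\[ \alpha(x)=J(G_p,x)\qquad\text{for }x\in B_p \]
is well defined.

A flow on $G_p$ is freely determined by its values $y_1,\dots,y_g$ on two edges if $g=2$, or on a cyclically oriented triangle if $g=3$. With suitable orientations, the other edges carry the differences $y_i-y_j$. So on $B_p$, the map $\alpha$ is a lattice-preserving linear isomorphism $B_p\to P$ followed by the natural surjection $P\to\Atrg$. Hence $\alpha$ is continuous and surjective, and it maps each cell onto a cell of the same dimension by an integral-linear map.

Finally, an element of $\Gamma$ taking one point of $P$ to another matches the primitive generators of the smallest faces containing them. So the two points have the same coefficients in \eqref{e:P} up to order, and the fibers of $\alpha$ are finite.
\end{proof}

\begin{remark}
For $g=3$, three edges of $G_p$ form a cut exactly when the corresponding points are collinear. Our labeling is therefore an isomorphism from the Fano matroid with $p$ deleted to the cographic matroid of $K_4$, and $\alpha$ is the map of \cite[Theorem 7.1]{chan}.
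\end{remark}

\end{document}
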